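# Partial Interval Multicover: Hardness with a Single Demand, Exact Algorithms, and Efficient Approximation Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial interval multicover was recently shown to be NP-complete for unit intervals. We show that it remains so when all points have the same demand. With arbitrary demands, it is XNLP-complete parameterized by the largest demand. We also give a fixed-parameter algorithm, a subexponential algorithm, and matching reductions from 3-SAT. Finally, we give efficient approximation schemes for both optimization versions. The scheme for the maximization version is randomized and answers a question of Alimi, Mömke, Popa and Ruderer.

## 1. Introduction

We are given $N$ closed intervals and $n$ distinct points with integer demands $d(x)$. A family $S$ of intervals *satisfies* $x$ if the number $\operatorname{dep}_S(x)$ of its members containing $x$ is at least $d(x)$. The problem PIM asks whether at most $B$ intervals can satisfy at least $p$ points. Min-PIM minimizes $B$ for given $p$, and Max-PIM maximizes $p$ for given $B$. We write $\Delta$ for the largest demand and "poly" for a fixed polynomial in the input length.

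### Previous results

- Zhou, Ran, Zhao, Tu and Zhang [1], and independently Alimi, Mömke, Popa and Ruderer [2], proved that PIM is NP-complete for unit intervals. Both reductions use points with different demands.
- PIM is solvable in time $(N+1)^{\Delta}\,\mathrm{poly}$ [2].
- Li, Tu, Zhang and Cao [3] gave a PTAS for Min-PIM.
- Alimi et al. [2] gave a PTAS for Max-PIM and noted that neither version has an FPTAS unless P = NP. They left open whether Max-PIM has an efficient PTAS, that is, one with running time $f(\varepsilon)\,\mathrm{poly}$.

### New results

The first theorem strengthens the main theorem of [1].

**Theorem 1.** The following hold for pairwise distinct unit intervals.

(a) PIM is NP-complete even when all points have the same demand.

(b) With arbitrary demands, PIM parameterized by $\Delta$ is XNLP-complete. In particular, it is W[$t$]-hard for every $t$.

(c) Consider a 3-CNF formula with $\nu$ variables and clauses in total. It reduces in polynomial time to an instance with $N=O(\nu^2/\log\nu)$. For every $1\le t\le\nu$, it also reduces in time $2^{O(\nu/t)}\nu^{O(1)}$ to an instance with $B=O(t\nu)$.

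The algorithms allow arbitrary intervals and demands.

**Theorem 2.** PIM is solvable (a) in time $4^B\,\mathrm{poly}$, and (b) in time $2^{O(\sqrt{N\log N})}\,\mathrm{poly}$.

**Theorem 3.** Let $0<\varepsilon\le 1/2$.

(a) Min-PIM has a deterministic $(1+\varepsilon)$-approximation in time $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}\,\mathrm{poly}$.

(b) Max-PIM has a randomized algorithm, running in time $2^{2^{O(1/\varepsilon^2)}}\mathrm{poly}$, that always respects the budget and achieves ratio $1-\varepsilon$ with probability at least $9/10$.

Theorem 1(c) limits further improvements to Theorems 2 and 3(a). An exponent $O(N^{1/2-\gamma})$, $O(B^{1-\gamma})$ or $O(\varepsilon^{-1+\gamma})$ would solve 3-SAT in time $2^{O(\nu^{1-\gamma/2})}$. For the last two, take $t=\lceil\nu^{\gamma/2}\rceil$ and $\varepsilon=1/(B+1)$.

Taking $t$ to be a large constant instead, the Exponential Time Hypothesis [6] would exclude the exponents $o(\sqrt{N\log N})$, $o(B)$ and $o(1/\varepsilon)$. Recent preprints, which we have not examined, claim to refute that hypothesis (see [7, §2.5]). None of our theorems assumes it.

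**Borrowed ideas.** Making rewards monotone by adding a linear term is from [1, 2]. Solutions closed under containment are used in [2, 3, 4]. Lemma 6 refines the interleaved sweep of [2]. We also use shifting [11] and sampling in the style of Clarkson and Shor [10].

## 2. Hardness

### 2.1 Depth lists

A *depth-list instance* has sites $1,\dots,M$, a multiset of $N$ *blocks* of $L$ consecutive sites each, a number $B\le N$, and lists $A_x\subseteq\{0,\dots,\Delta\}$. We must select exactly $B$ blocks so that $\operatorname{dep}(x)\in A_x$ at every site.

**Lemma 1.** A depth-list instance reduces to PIM with $N$ distinct unit intervals, budget $B$, demands at most $\Delta$, and at most $(\Delta+1)M$ points.

*Proof.* Put $g_x(z)=z'+\mathbf 1[z'\in A_x]$, where $z'=\min(z,\Delta)$. This function is nondecreasing. It satisfies $g_x(z)\le z+1$, with equality exactly when $z\in A_x$.

For $1\le k\le\Delta$, put $g_x(k)-g_x(k-1)$ distinct points of demand $k$ in $(x-\frac14,x+\frac14)$. Represent a block starting at $s$ by the interval of length $L$ starting at $s-\frac12+\xi$. Use distinct values $\xi\in(0,\frac14)$ for distinct blocks.

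Any $B$ blocks have total depth $LB$. They satisfy $\sum_x(g_x(\operatorname{dep}(x))-g_x(0))$ points, which is at most
$$p:=LB+M-\sum_x g_x(0).$$
Equality holds exactly when all lists are respected. A smaller selection can be extended to size $B$ without loss. Finally, rescale by $1/L$. ∎

### 2.2 Making all demands equal

**Lemma 2.** A depth-list instance reduces, in time polynomial in $N+M$, to PIM with distinct unit intervals and a single demand.

*Proof.* Take the points and the target $p\ge0$ of Lemma 1 with $\Delta=N$. We add padding intervals whose depth varies near each site, and force their selection by a counting argument. Put $R=4N$ and $\eta=1/(16R)$.

*Intervals.* All intervals have length $L+R\eta$ before rescaling. The $N$ *main* intervals start where they did in Lemma 1. The *padding* intervals are
$$J_{j,i}=[\,j+i\eta,\ j+L+(R+i)\eta\,],\qquad -L\le j\le M+1,\quad 1\le i\le R.$$
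The budget is $B$ plus the number of padding intervals.

*Ramps.* For $0\le x\le M+1$ and $1\le|u|\le2N$, the *slot* $(x,u)$ is the open interval of length $\eta$ starting at $x+(R+u)\eta$. The slots of $x$ with $u<0$ form its *left ramp*, and the others form its *right ramp*.

No slot contains an endpoint. The padding intervals containing slot $(x,u)$ are:

- all $J_{j,i}$ with $x-L<j<x$;
- the $J_{x,i}$ with $i\le R+u$;
- the $J_{x-L,i}$ with $i>u$.

There are $(L+1)R-|u|$ of them.

Give a ramp $H$ weight $\omega_H=1$ if $1\le x\le M$, and weight $2L+1$ otherwise. Each main interval contains ramps of total weight exactly $2L$ and meets no other ramp.

Each padding interval contains ramps of total weight at least $2L+1$. Indeed, if $i\le2N$, then $J_{j,i}$ contains all ramps from the left ramp of $j$ to the left ramp of $j+L$. If $i>2N$, it contains all ramps from the right ramp of $j$ to the right ramp of $j+L$. Either all these $2L+1$ ramps exist, or they include a ramp of $0$ or $M+1$.

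*Points.* Every point has demand $D=(L+1)R-N$. For each point of demand $k$ at site $x$ in Lemma 1, put a *light* point in slot $(x,N+k)$. Let $W$ be the number of light points plus one. Put $W\omega_H$ *heavy* points in every slot of each ramp $H$. The target is
$$WC+p,\qquad\text{where } C=N\sum_H\omega_H+2LB.$$

*Correctness.* We may assume that a selection uses the whole budget. If it omits $o$ padding intervals, it has $B+o$ main intervals, so $o\le N$.

Let $z_H\in[-N,N]$ be the number of selected main intervals containing $H$, minus the number of omitted padding intervals containing all of $H$. A slot $(x,u)$ of $H$ has depth at most $D+N+z_H-|u|$. Hence at most $N+z_H$ slots of $H$ are satisfied, with equality if $o=0$. The number of satisfied heavy points is therefore at most
$$W\Big(N\sum_H\omega_H+2L(B+o)-(2L+1)o\Big)=W(C-o).$$

If $o\ge1$, the light points cannot make up the deficit. If $o=0$, exactly $WC$ heavy points are satisfied, and a light point in slot $(x,N+k)$ is satisfied exactly when $k$ or more selected blocks contain $x$. Lemma 1 finishes the proof. ∎

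### 2.3 Simulating programs

A *program* has items $1,\dots,Q$, split into $t$ classes of consecutive items, and $m\ge1$ steps. Its state is a set $T$ with one item from each class, initially arbitrary. There are two kinds of step.

- A *reset* names some classes, in which the item may be chosen again.
- A *test* has $r$ options $z=0,\dots,r-1$, each permitting a set of items. It leaves $T$ unchanged, and is passed if some option permits all of $T$.

The program *accepts* if some sequence of choices passes all tests.

**Lemma 3.** Acceptance reduces to a depth-list instance with $N=O(m(Q+r))$, $M=O(mQ)$, $B=O(m(t+r))$ and $\Delta=t+2r$.

*Proof.* Put $L=2Q+1$. Arrange the sites in consecutive rows $i=0,\dots,2m+1$, and write them as $(i,\theta)$ with $0\le\theta\le2Q$. Use the following blocks.

- For $0\le i\le m$ and each item $u$, an *item block* starts at $(i,2u-1)$ if $i$ is even, and at $(i,2u)$ if $i$ is odd. Let $y_{i,u}\in\{0,1\}$ indicate its selection.
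- For $1\le i\le m$, there are $2(r-1)$ *counter blocks* equal to row $i$, and $2(r-1)$ *spare blocks* equal to row $m+1+i$.

Set $B=(m+1)t+2(r-1)m$. For $1\le i\le m$, inspecting the starts and ends of blocks gives
$$\operatorname{dep}(i,2u)-\operatorname{dep}(i,2u-2)=y_{i,u}-y_{i-1,u},\tag{1}$$
$$\operatorname{dep}(i,2u-1)-\operatorname{dep}(i,2u-2)=\begin{cases}y_{i,u}&i\text{ even},\\-y_{i-1,u}&i\text{ odd}.\end{cases}\tag{2}$$

Lists are $\{0,\dots,\Delta\}$ except as follows.

- *Row 0.* If $u$ is the last item of the $j$-th class, site $(0,2u)$ has list $\{j\}$.
- *Reset row $i$.* Sites with even $\theta$ have list $\{t\}$, except the sites $(i,2u)$ where $u$ is a non-last item of a reset class.
- *Test row $i$.* Sites with even $\theta$ have list $E=\{t+2z:0\le z<r\}$. Site $(i,2u-1)$ has list $E\cup\{t+2z+(-1)^i:\text{option }z\text{ permits }u\}$.

Suppose the lists are respected, and let $T_i=\{u:y_{i,u}=1\}$. Row 0 makes $T_0$ a state. By (1), a reset row preserves the count in every class and preserves the item in every class that is not reset.

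In a test row, the left side of (1) is even and the right side lies in $\{-1,0,1\}$. So $T_i=T_{i-1}$, and all sites with even $\theta$ have the same depth $t+2z$. By (2), option $z$ permits every item of $T_i$.

Conversely, given an accepting run, select its item blocks. For step $i$, select $2z$ counter blocks and $2(r-1)-2z$ spare blocks, where $z$ is the successful option, or $0$ for a reset. This selects $B$ blocks and gives $\operatorname{dep}(i,0)=t+2z$. By (1) and (2), all lists are respected. ∎

### 2.4 Proof of Theorem 1

**(c)** For the first reduction, use one class of two truth values per variable. Use one test per group of $\lceil\log_3\nu\rceil$ clauses. An option picks a literal from each clause of the group and forbids the truth values falsifying these literals. Then $Q,r=O(\nu)$ and $m=O(\nu/\log\nu)$. Apply Lemmas 3 and 1.

For the second reduction, split the variables into $t$ groups of size at most $\lceil\nu/t\rceil$. The items of a class are the assignments to its group. Use one test with three options per clause.

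**(a)** Use the first reduction with Lemma 2 in place of Lemma 1. Membership in NP is clear.

**(b)** XNLP consists of the problems solvable nondeterministically in time $f(k)\,\mathrm{poly}$ and $f(k)$ times logarithmic space. For membership, scan from left to right and guess which intervals are selected. It suffices to store two counters and the $\Delta$ selected intervals seen so far that reach furthest right.

For hardness we use Chained Multicolored Clique. It is XNLP-complete, and hence W[$t$]-hard for all $t$ [5]. Its input is a graph whose vertices have $k$ colors and are partitioned into layers $V_1,V_2,\dots$. We must choose a vertex of every color in every layer so that the choices in any two consecutive layers form a clique.

Use $2k$ classes, each a copy of the vertex set. Class $(i\bmod2,j)$ holds the choice of color $j$ in $V_i$. For each $i$ in turn:

1. Reset these $k$ classes.
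2. Test that they hold vertices of the correct layer and colors.
3. For each nonadjacent pair in $V_{i-1}\cup V_i$, use a test with two options, each forbidding one of the two corresponding items.

Lemmas 3 and 1 give demands at most $2k+4$. The constructions are explicit and use logarithmic space. ∎

## 3. A min–max formula and the $4^B$ algorithm

Let $c(x,y)$ be the number of intervals containing both $x$ and $y$. From now on, discard points with $d(x)>c(x,x)$ and count points of demand zero separately.

**Lemma 4.** Let finitely many points have integer demands $0\le D(x)\le c(x,x)$. A smallest family meeting all demands can be found in polynomial time. Its size is the maximum of
$$\sum_{i=1}^kD(x_i)-\sum_{i=1}^{k-1}c(x_i,x_{i+1})\tag{3}$$
over all chains $x_1<\dots<x_k$ with $k\ge0$. If $m$ reals pierce all intervals, the maximum is attained with $k\le2m$.

*Proof.* The covering linear program, with variables in $[0,1]$, has a totally unimodular matrix. So it and its dual have integral optima. The dual maximizes
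$$\sum_xD(x)u_x-\sum_I\max\{0,u(I)-1\},\qquad u\ge0,\quad u(I)=\sum_{x\in I}u_x.$$

Choose an integral optimum with least $\sum_x u_x$. Every $x$ in its support lies in a *private* interval $I$ with $u(I)=1$. Otherwise, decreasing $u_x$ by one would change the objective by $c(x,x)-D(x)\ge0$. Thus $u$ is the indicator of a chain, and its objective value is (3).

The private intervals of nonconsecutive chain points are disjoint. So each piercing point lies in the private intervals of at most two chain points. ∎

In this section and the next, break ties in the order left endpoints, points, right endpoints. Rename the endpoints $1,\dots,2N$, and write $I=[l(I),r(I)]$. *Cell* $x$ is the gap $(x,x+1)$, so $I$ covers it exactly when $l(I)\le x<r(I)$.

Let $f_x(z)$ count the points of cell $x$ with demand at most $z$. The *value* of $S$ is $\sum_xf_x(\operatorname{dep}_S(x))$. Each $f_x$ is nondecreasing, and $f_0=f_{2N}=0$.

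**Proof of Theorem 2(a).** Assume $B\le N$. A *profile* consists of sequences $b_1\le\dots\le b_B$ and $e_1\le\dots\le e_B$ in $\{1,\dots,2N\}$ with $b_i\le e_i$. For cells $x\le y$, put
$$v(x,y)=|\{i:b_i\le x,\ y<e_i\}|=\max\{0,\ |\{i:b_i\le x\}|-|\{i:e_i\le y\}|\}.$$
Call the profile *admissible* if $v\le c$.

The sorted endpoints of any $B$ intervals form an admissible profile in which $v(x,x)$ is their depth. Conversely, take an admissible profile and put $D(x)=v(x,x)$. Replacing $c$ by $v$ in (3) cannot decrease it, and the result counts the intervals $[b_i,e_i]$ that meet the chain. By Lemma 4, at most $B$ actual intervals meet $D$. So it suffices to maximize $\sum_xf_x(v(x,x))$ over admissible profiles.

Guess the merged order $w_1\le\dots\le w_{2B}$ of the $b$'s and $e$'s, with each $b_i$ before $e_i$. There are at most $4^B$ choices. Let $z_i$ be the number of $b$'s minus the number of $e$'s among the first $i$ entries. Then
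$$f_x(v(x,x))=f_x(0)+\sum_i\big(f_x(z_i)-f_x(z_{i-1})\big)\mathbf 1[w_i\le x].$$
So the objective is linear in the Boolean variables $\mathbf 1[w_i\le x]$, which are fixed at $x=0$ and $x=2N$.

All constraints are implications between these variables. This is clear for monotonicity in $i$ and $x$. Admissibility says that $b_{i+c(x,y)}\le x$ implies $e_i\le y$ whenever $i+c(x,y)\le B$. We obtain a maximum-weight closure problem, which is solved by one minimum cut [8]. ∎

## 4. The subexponential algorithm and Min-PIM

A family is *closed* if it includes every interval that contains one of its members. Exchanging intervals for intervals that contain them shows that some optimal family is closed.

A *segmentation* is a sequence of integers $s_0<s_1<\cdots$, with *segments* $T_j=(s_{j-1},s_j]$. An interval is *short* if its endpoints are in one segment, *medium* if they are in adjacent segments, and *long* otherwise. A medium interval covers exactly one boundary cell $s_j$. A *layered instance* has a segmentation, only medium intervals, and arbitrary nondecreasing cell rewards.

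Let $\mathcal R\subseteq\mathbb Z_{\ge0}$. A segmentation of $(0,2N]$ is *$\mathcal R$-regular* if $s_1=1$ and each further boundary has the form
$$s_{j+1}=\max\{s_j+1,\ r(J_{t+1})\},\qquad t\in\mathcal R.$$
Here $J_1,J_2,\dots$ are the intervals starting in $T_j$, in decreasing order of right endpoint. A missing $J_{t+1}$ is ignored.

**Lemma 5.** Let $\varepsilon\ge0$, and suppose $\mathcal R$ meets $[t,(1+\varepsilon)t]$ for every integer $t\ge0$. For every closed $S$ there is an $\mathcal R$-regular segmentation in which $S$ contains no short interval and omits at most $\varepsilon|S|$ long intervals.

*Proof.* At step $j$, let $t_j$ be maximal with $J_1,\dots,J_{t_j}\in S$, and use some $t\in\mathcal R\cap[t_j,(1+\varepsilon)t_j]$. The long intervals starting in $T_j$ are among $J_1,\dots,J_t$. At most $\varepsilon t_j$ of them are omitted, and $\sum_j t_j\le|S|$.

If $T_{j+1}$ contains both endpoints of $I$, then $s_{j+1}=r(J_{t+1})\le r(J_{t_j+1})$. So $I\subseteq J_{t_j+1}\notin S$, and hence $I\notin S$. ∎

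**Lemma 6.** A layered instance with $m$ segments and budget $K$ can be solved exactly in time $(K+2)^{O(m)}\mathrm{poly}$.

*Proof.* Move one head from left to right through each segment, advancing one head at a time. Declare $I$ selected if $l(I)$ is passed before $r(I)$. At either endpoint, this status can be read from the head positions.

Guess the depth at the initial cell of each head, taking zero for the first head. Maintain the depth at each head and the number of selected intervals, all in $[0,K]$. Collect a cell's reward on entering it. At the end, require the final depth of each head to equal the guess for the next head. By induction on the heads, the depths are then correct, so every accepted run collects the true value of its family.

It remains to restrict this dynamic program to few vectors of head positions. Let $S$ be optimal and closed. For an integer $e\in T_{j+1}$, define its *parent* as
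$$\pi(e)=\min\{l(J):J\notin S,\ l(J)\in T_j,\ r(J)\ge e\},$$
if this set is nonempty. List $T_1$ in increasing order. For $j=1,2,\dots$, insert the elements of $T_{j+1}$ in increasing order, each immediately before its parent, or at the very end if it has none.

Since $\pi$ is nondecreasing, each segment stays in increasing order. If $J\notin S$, then $\pi(r(J))\le l(J)$, so $r(J)$ precedes $l(J)$. Conversely, if $r(I)$ precedes $l(I)$, then some $J\notin S$ contains $I$, so $I\notin S$. Thus this order selects exactly $S$.

The order is a postorder of the parent forest. Consider the moment just before $e\in T_i$ is passed.

- For $j<i$, head $j$ waits before the ancestor of $e$ in $T_j$, or has finished if there is none. Each parent is among the $K+1$ smallest left endpoints of intervals that start in the preceding segment and reach its child.
- For $j\ge i$, consider the intervals whose left endpoint is in $T_j$ and has been passed or equals $e$. Head $j+1$ has just passed the largest right endpoint of an unselected such interval, or has not moved if there is none. That endpoint is among the $K+1$ largest right endpoints of these intervals.

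Given $e$, this leaves at most $(K+2)^{m-1}$ head vectors, and they can be listed without knowing $S$. ∎

**Proof of Theorem 2(b).** Let $\tau=\lceil\sqrt{N\log N}\rceil$. A *cut* $(x,U)$ consists of a cell $x$ and a set $U$ of intervals covering it, where $U$ includes all those with right endpoint beyond $x+\tau$. There are at most $(2N+1)2^\tau$ cuts.

Take two cuts $(x,U)$ and $(x',U')$ with $x<x'$ that agree on the intervals covering both cells. Try every segmentation of $(x,x']$ into at most $1+2N/\tau$ segments. Select $U\cup U'$. Among the intervals with both endpoints in $(x,x']$, select the long ones and discard the short ones. For every budget, choose the medium ones by Lemma 6 to maximize the value of cells $x,\dots,x'-1$.

Each outcome gives an arc between the cuts, with this value. Its cost is the number of selected intervals starting in $(x,x']$. A path from $(0,\emptyset)$ to $(2N,\emptyset)$ describes a family with the same total cost and value. Find the best path of cost at most $B$ by dynamic programming.

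For optimality, apply Lemma 5 with $\varepsilon=0$ to a closed optimum $S$. Cut at $0$, at $2N$, and at every $s_j$ with $s_{j+1}-s_j\le\tau$, letting $U$ consist of the members of $S$ covering that cell. These are valid cuts because $S$ contains all long intervals. Between consecutive cuts, all segments but the first have length more than $\tau$, so their segmentation is tried.

The running time is $4^\tau N^{O(1+N/\tau)}\mathrm{poly}$. ∎

**Lemma 7.** In a layered instance with $m$ segments, one can find at most $(1+\varepsilon)K$ intervals whose value is at least the optimum for budget $K$, in time $(m\log (2N)/\varepsilon)^{O(m)}\mathrm{poly}$.

*Proof.* Put $\lambda=\lceil\log_22N\rceil+1$, $E=\lambda^4$ and $\delta=\lfloor\varepsilon K/(6mE)\rfloor$. If $\delta=0$, use Lemma 6.

Otherwise we use the Beck–Fiala theorem [9]. If every element lies in at most $t$ sets, then any vector in $[0,1]^N$ can be rounded in polynomial time to a 0/1 vector while changing each set sum by at most $t$.

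Each pair $(l(I),r(I))$ lies in $\lambda^2$ dyadic rectangles, and each quadrant is a disjoint union of at most $\lambda^2$ of them. Rounding the constant vector $1/\delta$ therefore gives a subfamily whose counts $c'$ satisfy $|c'-c/\delta|\le E$.

Apply Lemma 6 to this subfamily with budget and rewards
$$K'=\lfloor K/\delta\rfloor+2mE=O(mE/\varepsilon),\qquad f'_x(z)=f_x(\min\{\delta(z+E),c(x,x)\}).$$
Call the result $S^*$.

Let $S$ be optimal for the original instance. The demands $\max\{0,\lceil\operatorname{dep}_S(x)/\delta\rceil-E\}$ are at most $c'(x,x)$ and at most $\operatorname{dep}_S(x)/\delta$. For them, a chain of at most $2m$ cells has value (3) at most $K/\delta+2mE$ in the subfamily. By Lemma 4 they can be met within budget $K'$. So the $f'$-value of $S^*$ is at least the value of $S$.

Finally, meet the demands $\min\{\delta(\operatorname{dep}_{S^*}(x)+E),c(x,x)\}$ in the original family. By Lemma 4 again, this takes at most $\delta K'+4m\delta E\le(1+\varepsilon)K$ intervals. ∎

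**Proof of Theorem 3(a).** Put $m=\lceil1/\varepsilon\rceil$ and $\mathcal R=\{0\}\cup\{\lfloor(1+\varepsilon)^i\rfloor:i\ge0\}$. Consider all solutions built as follows.

Choose an $\mathcal R$-regular segmentation and select all long intervals. Split the segments into consecutive groups of at most $m$. The group $T_{a+1},\dots,T_b$ owns the cells $s_a\le x<s_b$. Its layered instance consists of the medium intervals covering one of the cells $s_a,\dots,s_b$. Its rewards are those of the owned cells, shifted by the depth of the long intervals. Choose a budget for each group and apply Lemma 7.

Charge for each long interval once and for each group's output separately. The union has size at most the total charge, and value at least the sum of the group values.

A group's instance, and the number of long intervals starting in it, are determined by $s_{a-1},\dots,s_{b+1}$. So a dynamic program with states $(s_{a-1},s_a,s_{a+1},\text{charge})$ finds the least charge with value at least $p$. A transition chooses at most $m$ new boundaries, each in $O(\log(2N)/\varepsilon)$ ways. The running time follows from
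$$(\ln y)^k\le k!\,y\qquad(y\ge1).\tag{4}$$

For the ratio, apply Lemma 5 to a closed optimum $S$. Separate the groups at every $m$-th boundary. For the best offset, at most a $1/m$ fraction of the medium intervals of $S$ belong to two groups. Giving each group the budget used there by $S$ yields value at least $p$ and charge at most $(1+\varepsilon)^3|S|$. Rescale $\varepsilon$. ∎

## 5. An efficient scheme for Max-PIM

The budget is now strict, so we choose the satisfied points and test their cost exactly with Lemma 4. We show that, after deleting a few points from an optimum, its longest chains can be found in a small computable family.

### 5.1 Lines and links

Number the points $1,\dots,n$ from left to right, with $n\ge2$. Add positions $0$ and $n+1$ lying in no interval.

A *line* $\ell=(y,\lambda)$ has *base* $y$ and *label* $\lambda$. Its value is $\ell(x)=\lambda-c(y,x)$ for $x>y$, and $-\infty$ otherwise. For $y\le y'\le x$, the difference $c(y',x)-c(y,x)$ counts the intervals containing $y'$ and $x$ but not $y$. This gives the following property.

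**(M)** If the base of $\ell'$ is at least that of $\ell$, then $\ell'-\ell$ is nondecreasing beyond both bases.

A *frontier* $(u,\Phi)$ consists of a position $u\le n$ and the pointwise maximum $\Phi$ of one to three lines with bases at most $u$ and labels in $\{0,\dots,B\}$. As $B\le N$, there are polynomially many frontiers. We treat $\Phi$ as a line with base $u$; property (M) holds with $\ell=\Phi$.

For $Y\subseteq(u,v]$, define
$$g(x)=d(x)+\max\Big\{\Phi(x),\ \max_{y\in Y,\,y<x}\big(g(y)-c(y,x)\big)\Big\}\qquad(x\in Y).$$
The *lines of $Y$* are the $(x,g(x))$. We say that $Y$ *links* $(u,\Phi)$ to $(v,\Psi)$ if $\Phi$ and all lines of $Y$ are at most $\Psi$ on $(v,n+1]$.

The recursion is monotone. Hence subsets of links are links, and the union of consecutive links is a link. By Lemma 4, $B$ intervals can satisfy $Y$ exactly when $Y$ links the *start* $(0,\Phi\equiv0)$ to the *end* $(n,\Psi\equiv B)$.

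Define
$$\operatorname{Red}(a,z)=\{x\in(a,z]:d(x)\le c(a,x)+c(x,z)-c(a,z)\}.$$
The bound counts the intervals containing $x$ and at least one of $a,z$. It can only grow as $a$ and $z$ move toward $x$. Consequently:

**(R)** If three consecutive points of a chain lie in $\operatorname{Red}(a,z)$, deleting the middle one does not decrease (3).

**Lemma 8.** Suppose the largest link between two frontiers has size $w\ge1$. One can list at most $n$ sets, called *universes*, such that every link lies in a universe $U$ with $|U\cap\operatorname{Red}(a,z)|\le2w$ for all $a<z$.

*Proof.* For frontiers $(u,\Phi)$ and $(v,\Psi)$, put
$$\alpha(x)=d(x)+\Phi(x),\qquad\kappa(x)=\min_{z>v}\big(\Psi(z)+c(x,z)\big),\qquad s(x)=\kappa(x)-\alpha(x).$$
A set is a link exactly when $g\le\kappa$ on it. So a singleton is a link when $s(x)\ge0$. Two such points $y<x$ form a link when $s(y,x)\ge0$, where
$$s(y,x)=s(y)+\kappa(x)-d(x)+[c(y,x)-\kappa(y)]=s(x)-\alpha(y)+[\Phi(x)+c(y,x)].$$
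The first bracket is nondecreasing in $y$, because each $c(y,x)-c(y,z)$ is. The second is nonincreasing in $x$, by (M).

For each $x_0$, let $U$ consist of the $x$ such that $s(x)\ge s(x_0)$ and $\{x,x_0\}$ is a link. A link lies in the universe of its point of least $s$.

Take $y<x$ in $U$. If $x_0\le y$, then $s(y,x)\ge s(x_0,x)\ge0$. If $x\le x_0$, then $s(y,x)\ge s(y,x_0)\ge0$. By (R), only singletons and pairs need checking inside $\operatorname{Red}(a,z)$. So the part of $U\cap\operatorname{Red}(a,z)$ on either side of $x_0$, including $x_0$, is a link. ∎

### 5.2 Optimizing over a family of chains

Fix $(u,\Phi)$. Associate with a chain $u<x_1<\dots<x_k$ the line with base $x_k$ and label $\Phi(x_1)$ plus (3), with $D=d$. Deleting $x_k$ gives the *parent* chain. The empty chain is the *root*. It has line $\Phi$ and is its own parent.

Order lines by increasing base, then by decreasing label, then arbitrarily. At a position, one line is *above* another if its value is larger, or if the values are equal and it is earlier. By (M), a later line that is above an earlier one stays above it. Thus two lines change order at most once, and the top line of any set moves only forward as the position increases.

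The *canonical chain* of $x\in Y$ is obtained by appending $x$ to the top chain at $x$, among the root and the canonical chains of earlier points. Its label is $g(x)$. The parents of canonical chains are nondecreasing along $Y$, and by induction so are their lengths.

**Lemma 9.** Let two frontiers admit a link, and let $\mathcal T$ be a family of chains closed under taking parents. In time $|\mathcal T|^{O(1)}\mathrm{poly}$ one can find a link at least as large as every link whose canonical chains lie in $\mathcal T$.

*Proof.* Let $(v,\Psi)$ be the second frontier. Delete each chain that ends beyond $v$ or whose line exceeds $\Psi$ somewhere beyond $v$, together with its extensions.

A *walk* is a sequence of chains with increasing bases. Its weight is the sum of the weights of its steps $(\tau,\tau')$, defined as follows.

- If $\tau$ is the root, the step has weight $1$ when $\tau'$ has one point, and $-\infty$ otherwise.
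- Otherwise let the bases be $x<x'$ and the parents $\pi,\pi'$. The weight is one plus the maximum weight of a walk from $\pi$ to $\pi'$ whose members $\rho$ all satisfy $\rho(x)\le\pi(x)$ and $\rho(x')\le\pi'(x')$.

These weights are computed by longest paths, in increasing order of $x'$. Finally, maximize over all $\tau$, with base $x$ and parent $\pi$, the weight of a walk from $\pi$ to $\tau$ whose members satisfy $\rho(x)\le\pi(x)$. The canonical chains of a link $Y$ pass all tests, so if they lie in $\mathcal T$, the maximum is at least $|Y|$.

Conversely, replacing each step of a walk by the walk defining its weight gives a walk between the parents of its two ends. Apply this repeatedly to the optimal walk. Each new walk ends where the preceding one starts. Together they form a walk $\tau_0,\dots,\tau_k$ from the root, where $k$ is the optimal weight.

Let $\tau_i$ have base $y_i$ and parent $\pi_i$. We claim that $\rho(y_i)\le\pi_i(y_i)$ for every member $\rho$ and every $i\ge1$.

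For $\rho$ before $\pi_i$, use induction on $i$, starting with $\pi_1$, which is the root. Members between $\pi_{i-1}$ and $\pi_i$ were tested. For earlier members, induction and (M) give $\rho(y_i)\le\pi_{i-1}(y_i)\le\pi_i(y_i)$.

For $\rho$ after $\pi_i$ with base below $y_i$, use downward induction, starting from the final test at $y_k$. Members up to $\pi_{i+1}$ were tested. For later members, induction and (M) give $\rho(y_i)\le\pi_{i+1}(y_i)\le\pi_i(y_i)$.

So the labels of the $\tau_i$ are the values $g(y_i)$, and $\{y_1,\dots,y_k\}$ is a link. ∎

### 5.3 Finding a small family of chains

**Lemma 10.** Let $\mathcal L$ be a list of at most $P$ lines and $Z$ a set of at most $P$ positions, where $P\ge2$. Let $A\subseteq\mathcal L$ have at most $\sigma$ elements. A randomized algorithm, polynomial in $P$, $\sigma$ and the input length, computes sets $\mathcal L(x)\subseteq\mathcal L$ for $x\in Z$, of total size $O(P\sigma^3\log^4P)$, with the following property.

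Fix $\beta>0$ and $C\subseteq\mathcal L$ meeting $A$. With probability at least $1-P^2e^{-\beta}$, one can delete $O(\beta P\log P/\sigma)$ lines of $C\setminus A$ so that at every $x\in Z$ the top remaining line of $C$ lies in $\mathcal L(x)$.

*Proof.* Put $\Lambda=\lceil\log_2P\rceil$. At level $k=\Lambda,\dots,0$, split the ordered lists $\mathcal L$ and $Z$ into consecutive *ranges* of $2^k$ elements, the last possibly shorter. Put $R_{\Lambda+1}=A$. Obtain $R_k$ from $R_{k+1}$ by adding $\sigma$ independent uniform samples from each level-$k$ range of lines.

Put $R_\Lambda$ in every $\mathcal L(x)$. For $k\ge1$, consider level-$k$ ranges $D$ of lines and $E$ of positions. If two lines of $R_k\cap D$ change order within $E$, add $R_{k-1}\cap D$ to $\mathcal L(x)$ for all $x\in E$.

We have $|R_{k-1}\cap D|=O(\sigma\log P)$, and each pair changes order in at most one $E$. Each level therefore contributes $O(P\sigma^3\log^3P)$ to the total size.

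For the analysis, process $k=\Lambda,\dots,0$. Let $\operatorname{top}_k(x)$ be the top line at $x$ of the current $C\cap R_k$. Split $Z$ into maximal *runs* on which both $x$ and $\operatorname{top}_k(x)$ stay in one level-$k$ range. There are $O(P/2^k)$ runs, since $\operatorname{top}_k$ is monotone. At the first and last position of each run, delete from $C$ all lines above $\operatorname{top}_k$.

The new samples miss any $j$ fixed lines with probability at most $e^{-\sigma j/2^k}$. Apply this to the top $\lceil\beta2^k/\sigma\rceil$ lines of the current $C$ at every position and level. With the stated probability, each deletion removes at most $\beta2^k/\sigma$ lines, which gives the claimed total.

Lines of the current $C\cap R_k$ are never deleted later. So at the ends of a level-$k$ run, $\operatorname{top}_k$ is the final top line.

Given $x$, take the largest $k$ for which both ends of its run have the same top line $\ell\in R_k$. Level $0$ always qualifies. By monotonicity, $\ell$ is the final top line at $x$. If $k=\Lambda$, then $\ell\in\mathcal L(x)$.

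Otherwise, the ends of the level-$(k+1)$ run of $x$ have different top lines, both in $R_{k+1}\cap D$ for one range $D$. These lines change order within the run, and monotonicity gives $\ell\in D$. Again $\ell\in\mathcal L(x)$. ∎

**Lemma 11.** Let $(u,\Phi)$ be a frontier, and let $u=a_0<\dots<a_j$ be positions, called *anchors*, with $j\le q$. Let $Z\subseteq\bigcup_i\operatorname{Red}(a_{i-1},a_i)$ have at most $2qw$ points, where $1\le w\le n$. Put $s=(2q\log n)^{2^{O(q)}}$.

In time $s^{O(1)}\mathrm{poly}$, a randomized algorithm computes a parent-closed family $\mathcal T$ of at most $sw$ chains. For each fixed $Y\subseteq Z$, with probability at least $1-1/(10qn)$, one can delete at most $w/q$ points of $Y$ so that all canonical chains of the remainder lie in $\mathcal T$.

*Proof.* Assume $Z\ne\emptyset$. Start with $\mathcal T_0=A_0=\{\text{root}\}$ and perform $2q+1$ rounds. In round $i$, apply Lemma 10 to $\mathcal T_i$, $Z$ and $A_i$ with
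$$P_i=\max\{|\mathcal T_i|,2qw\},\qquad\beta_i=\Theta(\log(qnP_i)),\qquad\sigma_i=\Theta\big(q^2\beta_i(P_i/w)\log P_i\big).$$
Form $\mathcal T_{i+1}$ by adding to $\mathcal T_i$, for every $x\in Z$, the extension by $x$ of each chain in $\mathcal L(x)$ with base below $x$. Let $A_{i+1}$ consist of $\sigma_{i+1}$ independent uniform samples from $\mathcal T_{i+1}$. Since $P_{i+1}/w\le((P_i/w)\,q\log n)^{O(1)}$, the size and time bounds follow.

In the analysis we delete points of $Y$ and maintain a threshold $t\in Z\cup\{\infty\}$, initially $\min Z$. Before round $i$:

1. All points of $Y$ before $t$ have their canonical chains in $\mathcal T_i$.
2. If $t<\infty$, the top chain $\ell$ at $t$, among these and the root, belongs to $A_i$ and has at least $i$ points.

Suppose $t<\infty$. Let $C$ consist of $\ell$ and the later canonical chains with base below $t$. Delete the points specified by Lemma 10, leaving $C'\ni\ell$. The deleted chains come after $\ell$, so none is the parent of a canonical chain with base below $t$. Chains before $\ell$ stay below $\ell$ from $t$ onward.

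For each $x\in Y$ with $x\ge t$, form its *provisional chain* by appending $x$ to the top chain of $C'$ at $x$. It lies in $\mathcal T_{i+1}$ and has at least $i+1$ points. Its *takeover* is the first position of $Z$, if any, at which it is above all of $C'$.

List the provisional chains that have a takeover by increasing takeover, breaking ties from the top down at that position. Let $\ell'$ be the first one in $A_{i+1}$. Delete the points whose chains precede it in the list, and set $t$ to its takeover. If there is no such $\ell'$, delete the points of all listed chains and set $t=\infty$. Except with probability $e^{-\beta_{i+1}}$, this deletes at most $\beta_{i+1}P_{i+1}/\sigma_{i+1}$ points.

No surviving provisional chain takes over before the new $t$. By induction along $Y$, those with base below $t$ are therefore canonical. If $t<\infty$, then $\ell'$ is the top chain at $t$. This restores the invariant.

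By (R) and the tie rule, a canonical chain has at most two points between consecutive anchors, so at most $2q$ in total. Hence $t=\infty$ after the last round. With suitable constants, each round deletes at most $w/(3q^2)$ points, and the total failure probability is as claimed. ∎

### 5.4 Cutting a link

For a set $Y$, let $\zeta(a)$ be the largest $z\le n$ with $Y\cap(a,z]\subseteq\operatorname{Red}(a,z)$. This containment then also holds for smaller $z$. The function $\zeta$ is nondecreasing, satisfies $\zeta(a)>a$ for $a<n$, and cannot decrease when points are deleted. The value $\zeta(a)$ depends only on the points after $a$.

**Lemma 12.** Let $Y$ link $(u,\Phi)$ to $(v,\Psi)$, within a sequence of links from the start to the end. Let $u\le a\le b\le\zeta(a)<v$ and $z=\zeta(a)+1$. Let $\Gamma$ be the maximum of one or two lines with bases at most $a$, chosen from the lines of $Y$ and those defining $\Phi$. Then there is a frontier $(b,\Phi')$ such that:

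1. $Y\cap(b,v]$ links $(b,\Phi')$ to $(v,\Psi)$;
2. any line with base at most $a$ that is at most $\Gamma$ on $(b,z]$ is at most $\Phi'$ on $(b,n+1]$;
3. $\Phi'$ equals one of its defining lines on $[z,n+1]$.

*Proof.* Let $\gamma$ be the line with base $a$ and $\gamma(z)=\Gamma(z)$. Put $\Phi'=\max(\Gamma,\gamma)$. Property (M) gives statements 2 and 3, and also $\gamma\le\Gamma$ on $(a,z]$.

By the definition of $z$, some $x\in Y\cap(a,z)$ lies outside $\operatorname{Red}(a,z)$. For each line $\ell$ defining $\Gamma$,
$$g(x)-c(x,z)\ge\ell(x)+d(x)-c(x,z)>\ell(x)+c(a,x)-c(a,z)\ge\ell(z).$$
By (M), the line of $x$ is at least $\gamma$ from $z$ onward. Thus, beyond $b$, the function $\Phi'$ never exceeds the maximum of $\Phi$ and the lines of $Y$. Restarting the recursion from $\Phi'$ therefore increases no label, which proves statement 1.

The labels defining $\Phi'$ are nonnegative, because $\Phi\ge0$ beyond $u$ and $\gamma$ has label at least that of some line of $\Gamma$. They are at most $B$, because $\Phi'(n+1)\le\Psi(n+1)\le B$. ∎

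### 5.5 Proof of Theorem 3(b)

Put $m=\lceil6/\varepsilon\rceil$ and $q=m^2+2$.

**Algorithm.** Enumerate a frontier $(a_0,\Phi)$, a universe $U$ from Lemma 8 for any pair of frontiers, a number $1\le w\le n$, and a first anchor $a_1>a_0$. Put $h=\lceil w/m^2\rceil$. For an anchor sequence $a_0<\dots<a_j$, use
$$Z=U\cap\bigcup_i\operatorname{Red}(a_{i-1},a_i).$$
Abandon a sequence if $j>q$ or $|Z|>2qw$. Otherwise do both of the following, with fresh randomness in every call to Lemma 11.

- *Extend.* Compute $\mathcal T$ by Lemma 11. For every pair of its chains that changes order, record the last position before the change. Sort these positions with multiplicity. Try every $h^2$-th entry, if it exceeds $a_j$, as the next anchor, and recurse.
- *Finish.* For every frontier $(b,\Phi')$ with $b\ge a_j$, append $b$ as an anchor if it is new. Apply Lemmas 11 and 9 to find a link to that frontier, if there is one.

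Also record all empty links. By a longest-path computation, find the largest union of recorded links from the start to the end. Satisfy its points using Lemma 4. The output always respects the budget.

Each extension has at most $|\mathcal T|^2/h^2\le s^2m^4$ choices, and the recursion depth is at most $q$. The time is $(2q\log n)^{2^{O(q)}}\mathrm{poly}$. By (4), this is $2^{2^{O(1/\varepsilon^2)}}\mathrm{poly}$.

**Splitting an optimum into sections.** Let $Y$ be an optimal set of satisfied points. The iterates $0,\zeta(0),\zeta^2(0),\dots,n$ divide the positions into *turns* $(a,\zeta(a)]$. Some residue class of turns modulo $m$ contains at most $\mathrm{OPT}/m$ points of $Y$.

Process the turns of this class from left to right, skipping the turn that ends at $n$. Apply Lemma 12 with $b=\zeta(a)$, taking for $\Gamma$ an eligible line of largest value at $b+1$. Then delete the points of the turn.

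This splits the remainder of $Y$ into consecutive links, called *sections*, each spanning at most $m$ turns. For each section, let $w$ be the largest size of a link between its frontiers. Since links can be concatenated, these numbers sum to at most $\mathrm{OPT}$.

**Splitting a section into pieces.** Now let $Y$ be a nonempty section ending at $(v,\Psi)$, and take $\zeta$ with respect to this set. Choose a universe $U\supseteq Y$ by Lemma 8.

A piece starts at a frontier $(a_0,\Phi)$ and has first anchor $a_1=\min\{\zeta(a_0),v\}$. Beyond $\zeta(a_0)$, the function $\Phi$ equals a single defining line $\varphi$. This is clear at the start, and otherwise follows from Lemma 12(3) and the monotonicity of $\zeta$.

Let $a$ be the latest anchor. If $\zeta(a)\ge v$, finish the piece at $(v,\Psi)$. Otherwise put $z=\zeta(a)+1$. Let $b\le\zeta(a)$ be maximal such that $(a,b]$ contains fewer than $h$ points of $Y$. The *Extend* call gives a set $Y'\subseteq Y\cap(a_0,a]$, missing at most $w/q$ points, whose canonical chains lie in $\mathcal T$.

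If $|Y'|\ge h$, let $H$ and $H'$ be the top $h$ lines of $Y'$ at $b+1$ and at $z$, respectively. There are two cases.

*Case 1: $|Y'|\ge h$ and $H\cap H'=\emptyset$.* All $h^2$ pairs in $H\times H'$ change order, and their recorded positions lie in $[b+1,\zeta(a)]$. So the algorithm tries a next anchor $a'$ in this range. The set $Y\cap(a,a']$ has at least $h$ points and lies in $\operatorname{Red}(a,a')$. Continue with this anchor and delete nothing.

*Case 2: otherwise.* Replace $Y\cap(a_0,a]$ by $Y'$ and apply Lemma 12 as follows.

- If $|Y'|<h$, use $\Gamma=\varphi$, and then delete $Y'$.
- If $\ell\in H\cap H'$, use $\Gamma=\max(\varphi,\ell)$. Then delete the at most $2(h-1)$ points of $Y'$ whose lines are above $\ell$ at $b+1$ or at $z$.

By (M), the surviving lines of $Y'$ are at most $\Gamma$ throughout $(b,z]$, and deletions can only lower them. So the surviving points of $Y'$ link $(a_0,\Phi)$ to the new frontier $(b,\Phi')$. Delete the at most $h-1$ points in $(a,b]$, finish the piece, and start the next one there.

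**Loss.** Case 1 occurs at most $w/h\le m^2$ times in a piece. So there are at most $q$ anchors after $a_0$, and Lemma 8 gives $|Z|\le2qw$. These sequences are therefore not abandoned.

Each piece reaches at least $\min\{\zeta(a_0),v\}$, so a section has at most $m$ pieces. A piece loses at most $w/q+3(h-1)$ points in Case 2, and at most $w/q$ more in its *Finish* call. This is at most $5w/m^2$. The total loss is at most
$$\frac{\mathrm{OPT}}m+\sum_{\text{sections}}\frac{5w}m\le\frac{6\,\mathrm{OPT}}m\le\varepsilon\,\mathrm{OPT}.$$

The analysis uses at most $qn$ calls to Lemma 11. The set to which each call is applied depends only on earlier calls. All of them therefore succeed with probability at least $9/10$. ∎
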